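\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Support propagation at all times for $\Lambda$-Fleming-Viot processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_t$ be a $\Lambda$-Fleming-Viot process whose mutation is a L\'evy process with L\'evy measure $\nu\neq0$. Hughes and Zhou proved that the closed support satisfies $S(\nu*Z_t)\subseteq S(Z_t)$ almost surely at each fixed time. We show that this holds simultaneously at all positive times if and only if $\Lambda$ has no atom at $0$ or $1$. If $\kappa=\Lambda(\{0\})>0$, the support is compact on a dense set of times of Hausdorff dimension one. Except when the whole population is replaced at once, the mass of $\nu*Z_t$ outside $S(Z_t)$ never exceeds $\min\{\kappa/2,\nu(\R^d)\}$. For every smaller $\theta\geq0$, it exceeds $\theta$ on a set of times of dimension exactly $1-2\theta/\kappa$.
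\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A $\Lambda$-Fleming-Viot process records the distribution of types in an infinite population which evolves by neutral reproduction and mutation. Reproduction is specified by a finite measure $\Lambda$ on $[0,1]$. An atom at $0$ produces the continuous resampling of the original model of Fleming and Viot \cite{FV}, whose genealogy is Kingman's coalescent. The rest of $\Lambda$ produces events in which one parent replaces a positive fraction of the population. The genealogy is then a $\Lambda$-coalescent of Pitman \cite{Pit} and Sagitov \cite{Sag}; see Donnelly and Kurtz \cite{DK99}. Here the types lie in $\R^d$ and mutate according to a L\'evy process with jumps. We study the closed support along the whole trajectory.

At a fixed time, the jumps make the support spread instantaneously. Perkins \cite{P90} discovered this for superprocesses, and extensions were given by Evans and Perkins \cite{EP} and Li and Zhou \cite{LiZ}. Hughes and Zhou \cite[Theorem 1]{HZ} proved it for every $\Lambda$-Fleming-Viot process with L\'evy mutation: at each fixed time, the support is almost surely stable under every possible jump of the mutation process.

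The null set in these theorems depends on the time, so propagation may still fail at random times. For binary branching superprocesses with symmetric stable motion, Perkins conjectured that it does. Tribe \cite{Tri} found times of compact support near extinction when $d=1$ and the index is below $1/2$. Hong and Mytnik showed that such times are dense before extinction and have dimension one, first for indices below $2/3$ \cite{HM1} and recently for all indices \cite{HM2}.

We settle the corresponding question for every $\Lambda$-Fleming-Viot process and every L\'evy mutation with jumps. Theorem~\ref{thm_main} characterizes the processes which propagate at all times. For the others, Theorems~\ref{thm_spectrum} and~\ref{thm_shape} determine how badly and how often propagation fails, and how small the support can become.

\subsection{Statement of main results}
We write $\cM_1(E)$ for the probability measures on a Polish space $E$, with the weak topology, and $\cM_1=\cM_1(\R^d)$. The integral of $\phi$ against $\mu$ is $\mu(\phi)$, and the closed support of $\mu$ is $S(\mu)$. The open ball is $B(x,r)$, the open $\eps$-neighbourhood of a set $F$ is $F_\eps$, and $\dim$ is Hausdorff dimension.

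Let $\Lambda$ be a finite measure on $[0,1]$, and set
\[
\kappa=\Lambda(\{0\}),\qquad \sigma=\Lambda([0,1]),\qquad
\lambda_{n,k}=\int_{[0,1]}u^{k-2}(1-u)^{n-k}\Lambda(du)\quad(2\le k\le n).
\]
The mutation process is a L\'evy process $W$ on $\R^d$, started at $0$ unless stated otherwise, with generator
\[
A\phi(x)=a\cdot\nabla\phi(x)+\tfrac12\nabla\cdot(Q\nabla\phi)(x)
+\int\big(\phi(x+y)-\phi(x)-y\cdot\nabla\phi(x)1_{\{|y|<1\}}\big)\nu(dy)
\]
for $\phi\in C^2_b$. Our only assumption is that the L\'evy measure $\nu$ is not zero. The $(\Lambda,A)$-Fleming-Viot process $(Z_t)_{t\ge0}$ is the c\`adl\`ag Markov process in $\cM_1$ whose generator maps $\mu\mapsto\prod_{i=1}^n\mu(\phi_i)$ to
\[
\sum_{i=1}^n\mu(A\phi_i)\prod_{j\ne i}\mu(\phi_j)
+\sum_{\substack{J\subseteq\{1,\dots,n\}\\ \#J\ge2}}\lambda_{n,\#J}
\Big(\mu\Big(\prod_{i\in J}\phi_i\Big)\prod_{j\notin J}\mu(\phi_j)-\prod_{i=1}^n\mu(\phi_i)\Big).
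\]
Its law when $Z_0=\mu$ is $\bP_\mu$. The initial state is arbitrary in all of our theorems.

At the times of a Poisson process of rate $\Lambda(\{1\})$, one parent replaces the entire population and $Z_t$ is a Dirac mass. We call this set of times $\cR$. It is empty if $\Lambda(\{1\})=0$.

Let $\nu^{(k)}$ be the $k$-fold convolution of $\nu$. We say that \emph{propagation holds at time $t$} if
\begin{equation}\label{e_prop}
S(\nu^{(k)}*Z_t)\subseteq S(Z_t)\quad\text{for all }k\in\N.
\end{equation}
Since $S(\nu*\mu)$ is the closure of $S(\mu)+S(\nu)$, this is equivalent to $S(Z_t)+S(\nu)\subseteq S(Z_t)$. In particular, propagation fails whenever $S(Z_t)$ is compact. The theorem of \cite{HZ} states that \eqref{e_prop} holds almost surely for each fixed $t>0$.

\begin{theorem}\label{thm_main}
\begin{enumerate}
\item[(a)] If $\kappa=0$, then almost surely \eqref{e_prop} holds for every $t\in(0,\infty)\setminus\cR$.
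\item[(b)] If $\kappa>0$, then almost surely $\{t:S(Z_t)\text{ is compact}\}$ has dimension one in every nonempty open subinterval of $(0,\infty)$.
\end{enumerate}
Hence the probability that propagation holds simultaneously at all $t>0$ is one if $\Lambda(\{0\})=\Lambda(\{1\})=0$, and zero otherwise.
\end{theorem}

For example, if $\Lambda$ is a Beta distribution and $S(\nu)=\R^d$, then there is no positive time at which $S(Z_t)\ne\R^d$.

To measure the failure of propagation, we define the \emph{escape rate} of $\mu\in\cM_1$ by
\[
\ell(\mu)=(\nu*\mu)\big(S(\mu)^c\big)=\int\nu\big(S(\mu)^c-x\big)\,\mu(dx).
\]
This is the rate at which a typical individual jumps out of the support. Propagation holds at time $t$ exactly when $\ell(Z_t)=0$.

\begin{theorem}\label{thm_spectrum}
Let $\theta_*=\min\{\kappa/2,\nu(\R^d)\}$. The following hold almost surely.
\begin{enumerate}
\item[(a)] $\sup\{\ell(Z_t):t\in(0,\infty)\setminus\cR\}=\theta_*$.
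\item[(b)] For every $\theta\in[0,\theta_*)$,
\[
\dim\{t>0:\ell(Z_t)>\theta\}=\dim\{t>0:\ell(Z_t)>\theta,\ S(Z_t)\text{ is compact}\}=1-\frac{2\theta}{\kappa}.
\]
\end{enumerate}
\end{theorem}

The same threshold decides which shapes can contain the support. For a nonempty open set $G\subseteq\R^d$, let $\vartheta(G)=\inf_{x\in G}\nu(G^c-x)$. Let $\cT_G$ be the set of $t\in(0,\infty)\setminus\cR$ at which $S(Z_t)$ is a compact subset of some translate of $G$.

\begin{theorem}\label{thm_shape}
Suppose $\kappa>0$, and let $G$ be nonempty and open. The following hold almost surely.
\begin{enumerate}
\item[(a)] If $\vartheta(G)<\kappa/2$, then $\dim\cT_G=1-2\vartheta(G)/\kappa$.
\item[(b)] If $\vartheta(G)>\kappa/2$, or if $\vartheta(G)=\kappa/2$ and $0\in S(\nu)$, then $\cT_G=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_stable}
Suppose $\kappa>0$ and $\Lambda(\{1\})=0$, and let $W$ be isotropic $\alpha$-stable with $\alpha\in(0,2)$. Define $R_*$ by $\nu(|y|>R_*)=\kappa/2$. Almost surely, the set of $t>0$ at which $S(Z_t)$ lies in some open ball of radius $R$ is empty if $R\le R_*$, and has dimension $1-(R_*/R)^\alpha$ if $R>R_*$. Moreover, the infimum over $t>0$ of the volume of $S(Z_t)$ is the volume of $B(0,R_*)$.
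\end{corollary}

\subsection{Further discussion}
The constant $\kappa/2$ has a simple explanation. A small mass $Y$ which is fed by mutation at rate $b$ behaves roughly like the solution of $dY=b\,dt+\sqrt{\kappa Y}\,dB$. This is a multiple of a squared Bessel process. It reaches zero exactly when $b<\kappa/2$, and its zero set then has dimension $1-2b/\kappa$. See Foucart and Uribe Bravo \cite{FUB} for the zero sets of general branching processes with immigration.

This threshold is known in models without spatial structure. Schmuland \cite{Sch} proved that the infinitely many alleles diffusion has times with finitely many types exactly when the mutation rate is below a critical value, which is $\kappa/2$ in our normalization. Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ} showed that no such times exist for Beta resampling with index in $(1,2)$. Foucart and Zhou \cite{FZ} showed that one-way mutation makes a boundary of the $\Lambda$-Wright-Fisher process inaccessible when $\Lambda(\{0\})=\Lambda(\{1\})=0$. In our setting the feeding rate depends on the whole configuration and may be infinite. The vacant set is also random and has to be optimized over.

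Our upper bounds come from one supermartingale, which also gives a short proof of the theorem of \cite{HZ}. For the lower bounds we borrow two ideas from Hong and Mytnik \cite{HM1,HM2}. We split the population into a confined part and a remainder, and we find zeros of the remainder by a second moment and energy argument. They kill particles on exit from a domain, and their estimate in \cite{HM2} requires the total immigration to be small. To reach the exact exponent for an arbitrary L\'evy process, we instead mark particles \emph{before} they reach the boundary. The marking is designed so that the same function controls both the marking rate and the mass near the boundary (Lemma~\ref{lemma_marking}). An exponential martingale then replaces the branching property (Lemma~\ref{lemma_zeros}).

We leave two endpoint questions open. We do not decide whether the supremum in Theorem~\ref{thm_spectrum}(a) is attained. When $\vartheta(G)=\kappa/2$ and $0\notin S(\nu)$, Theorem~\ref{thm_spectrum} shows that $\cT_G$ has dimension zero, but we do not decide whether it is empty.

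\subsection{Organization of the paper}
Section~\ref{s_coal} contains what we need about $\Lambda$-coalescents. Section~\ref{s_lookdown} recalls the lookdown construction and derives two lemmas from it. The main results are proved in Section~\ref{s_pf}.

\section{$\Lambda$-coalescents}\label{s_coal}
The $\Lambda$-coalescent $(\Pi(s))_{s\ge0}$ is a Markov process of exchangeable partitions of $\N$, started from singletons. When a restriction of it has $n$ blocks, each set of $k\geq2$ blocks merges at rate $\lambda_{n,k}$. Every block $\pi$ has an asymptotic frequency $|\pi|$, and
\begin{equation}\label{e_pair}
\E\sum_{\pi\in\Pi(s)}|\pi|^2=\bP(1\text{ and }2\text{ share a block of }\Pi(s))=1-e^{-\sigma s}.
\end{equation}
If $\kappa>0$, then $\Pi(s)$ almost surely has finitely many blocks for each $s>0$, and their frequencies sum to one. See \cite{Pit,Schw} for these facts.

\begin{lemma}\label{lemma_twoblocks}
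Suppose $\kappa>0$, and let $p\in(0,1]$, $\eta\in(0,1)$ and $h>0$. With positive probability $\Pi(h)$ has exactly two blocks, with frequencies within $\eta/2$ of $p$ and $1-p$.
\end{lemma}

\begin{proof}
Choose $s\in(0,h)$ with $1-e^{-\sigma s}<\eta^2/4$. By \eqref{e_pair}, with positive probability all blocks of $\Pi(s)$ have frequency below $\eta/2$. They can then be divided into two nonempty groups whose total frequencies are within $\eta/2$ of $p$ and $1-p$. There are finitely many blocks, and $\lambda_{n,2}\ge\kappa>0$ for all $n$. So with positive probability the mergers during $(s,h]$ are exactly a prescribed sequence of binary mergers which forms these two groups.
\end{proof}

\section{The lookdown construction}\label{s_lookdown}
We need the construction of \cite{DK99} for a general type space. Let $\xi$ be a time-homogeneous Markov process on a Polish space $E$, with c\`adl\`ag paths and no fixed times of discontinuity. The main case is $\xi=W$.

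Particles $X_1,X_2,\dots$ occupy the levels $1,2,\dots$, and start from independent samples of $\mu\in\cM_1(E)$. Each pair of levels takes part in a reproduction event at rate $\kappa$. In addition, let $\bN$ be a Poisson point process on $(0,\infty)\times(0,1]$ with intensity $dt\otimes u^{-2}\Lambda(du)$. At a point $(t,u)$ of $\bN$, each level takes part independently with probability $u$. In any event, the particle on the lowest participating level is the parent, and all participating levels receive its type. The other levels are filled, in order, by the old particles other than the parent. Between events the particles move as independent copies of $\xi$.

Thus $X_1$ is a copy of $\xi$. The first $n$ levels are affected only by events in which at least two of them take part, and a given set of $k\geq2$ of them does so at rate $\lambda_{n,k}$. The following is due to Donnelly and Kurtz \cite[Theorem 1.1 and Section 3]{DK99}; see also \cite{BBMST}.

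\begin{theorem}\label{thm_DK}
There is a c\`adl\`ag Markov process $Z$ in $\cM_1(E)$ such that, almost surely, $Z^{(n)}_t=n^{-1}\sum_{i\le n}\delta_{X_i(t)}$ converges to $Z_t$ uniformly on compact time intervals. For each $t$, given $Z_t$, the $X_i(t)$ are independent with law $Z_t$. If $\xi=W$, then $Z$ has law $\bP_\mu$.
\end{theorem}

We work with the usual augmentation of the filtration of $Z$, unless another filtration is named. Let $\cJ$ be the countable set of times of points of $\bN$, so that $\cR$ consists of those with $u=1$. A mutation jump or a binary event moves mass at most $1/n$ in $Z^{(n)}$. Hence $Z$ is continuous outside $\cJ$. At a point $(t,u)$ whose parent has level $j$, the law of large numbers gives
\begin{equation}\label{e_jump}
Z_t=(1-u)Z_{t-}+u\,\delta_{X_j(t-)}.
\end{equation}

Group the levels at time $t+h$ according to their ancestors at time $t$. The resulting partition has the law of $\Pi(h)$ and depends only on the events in $(t,t+h]$. If it has $m$ blocks, the ancestors are on levels $1,\dots,m$. See \cite[Section 5]{DK99} and \cite[Section 3]{HZ}.

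The next lemma puts the martingale problem in the form which we use.

\begin{lemma}\label{lemma_mart}
Let $\phi:E\to[0,1]$ be continuous and let $\psi$ be Borel. Suppose that $\phi(\xi_t)-\int_0^t\psi(\xi_s)ds$ is a martingale from every starting point, and that $\sup_x\E_x\int_0^t|\psi(\xi_s)|ds<\infty$ for all $t$. Put $Y_s=Z_s(\phi)$ and $b_s=Z_s(\psi)$. For $f\in C^2([0,t]\times[0,1])$, the process $f(s,Y_s)-\int_0^s\cL_rf\,dr$ is a martingale on $[0,t]$, where
\begin{align}
\cL_sf={}&\partial_sf(s,Y_s)+b_s\,\partial_yf(s,Y_s)\label{e_L}\\
&+\int_{[0,1]}\Lambda(du)\int_EZ_s(dx)\,(\phi(x)-Y_s)^2\int_0^1(1-v)\,\partial_y^2f\big(s,Y_s+uv(\phi(x)-Y_s)\big)\,dv.\nonumber
\end{align}
\end{lemma}

\begin{proof}
Note that $\E\int_0^t|b_s|ds\le\E\int_0^t|\psi(X_1(s))|ds<\infty$. Apply Dynkin's formula to $\prod_{i\le n}\phi(X_i)$, which is affected by reproduction at a finite rate. By Theorem~\ref{thm_DK},
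\[
\E Y_t^n-\mu(\phi)^n=\E\int_0^t\Big(nb_sY_s^{n-1}+\sum_{k=2}^n\binom nk\lambda_{n,k}\big(Z_s(\phi^k)Y_s^{n-k}-Y_s^n\big)\Big)ds.
\]
By the binomial theorem, the contribution of $u>0$ to the sum is the integral against $\Lambda(du)$ of
\[
u^{-2}\int Z_s(dx)\big[(Y_s+u(\phi(x)-Y_s))^n-Y_s^n\big].
\]
The contribution of $u=0$ is $\kappa\binom n2(Z_s(\phi^2)-Y_s^2)Y_s^{n-2}$. Taylor's formula now shows that the integrand is $\cL_sf$ for $f(y)=y^n$. As $\mu$ is arbitrary, the Markov property proves the lemma for this $f$. Integration by parts extends it to polynomials in $(s,y)$. These are dense in $C^2$, and $|\cL_sf|\le C\|f\|_{C^2}(1+|b_s|)$, which gives the general case.
\end{proof}

Take $\xi=W$, $\phi\in C_b^2$ with values in $[0,1]$, and $f(y)=(y-\mu(\phi))^2$. Optional stopping gives
\begin{equation}\label{e_short}
\bP_\mu\Big(\sup_{s\le t}|Z_s(\phi)-\mu(\phi)|>\gamma\Big)\le\frac{(2\|A\phi\|_\infty+\sigma)\,t}{\gamma^2},\qquad\gamma>0.
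\end{equation}

We call $\mu\in\cM_1$ \emph{$(p,\eta,L)$-split} if there are $x_1,x_2\in\Q^d$ with $|x_1-x_2|>L$ and
\[
\mu(B(x_1,\eta))\ge p-\eta,\qquad\mu(B(x_2,\eta))\ge1-p-\eta.
\]

\begin{lemma}\label{lemma_split}
Suppose $\kappa>0$, and let $p\in(0,1]$, $\eta\in(0,1)$ and $L>0$. There is $h\in(0,1]$ such that
\[
\inf_{\mu\in\cM_1}\bP_\mu\big(Z_{1+h}\text{ is }(p,\eta,L)\text{-split}\big)>0.
\]
\end{lemma}

\begin{proof}
Choose $h$ with $\bP(|W_h|\ge\eta/2)\le\eta/4$. With probability $e^{-\sigma}$, no event in $[0,1]$ involves both of the levels $1$ and $2$. In that case $X_1(1)-X_2(1)=X_1(0)-X_2(0)+V$, where $V$ is the difference of two independent copies of $W_1$. The law of $V$ is symmetric. It has unbounded support, because it is infinitely divisible with nonzero L\'evy measure. Since $\max\{|z+V|,|z-V|\}\ge|V|$ for every $z$,
\[
\bP\big(|X_1(1)-X_2(1)|>L+\eta\big)\ge\tfrac12e^{-\sigma}\,\bP(|V|>L+\eta)>0.
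\]
Independently, the partition of the levels at time $1+h$ by their ancestors at time $1$ is as in Lemma~\ref{lemma_twoblocks} with positive probability. The two ancestors are then $X_1(1)$ and $X_2(1)$.

Condition on $X(1)$ and on the events in $(1,1+h]$. The displacement of each $X_j(1+h)$ from its ancestor has the law of $W_h$. Let $\Delta$ be the lower limit, as $n\to\infty$, of the fraction of $j\le n$ whose displacement is at least $\eta/2$. By Fatou's lemma and Markov's inequality, $\Delta\le\eta/2$ with conditional probability at least $1/2$.

Suppose that all three events occur. By the portmanteau theorem, $Z_{1+h}$ gives masses at least $p-\eta$ and $1-p-\eta$ to the closed balls of radius $\eta/2$ about the two ancestors, taken in a suitable order. It remains to choose rational points at distance less than $\eta/2$ from the ancestors.
\end{proof}

\section{Proof of main results}\label{s_pf}

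\subsection{Upper bounds}
Here $\xi=W$. For $\phi\in C_c^\infty$ with values in $[0,1]$, and given $\theta>0$ and $\delta\in(0,1)$, define the event
\[
H_\phi(r,r')=\big\{\bN\text{ has no point in }(r,r']\times(\delta,1],\ \text{and }Z_s(A\phi)\ge\theta\text{ for all }s\in[r,r']\big\}.
\]

\begin{lemma}\label{lemma_hit}
Let $\theta,\beta>0$ satisfy $\beta\kappa<2\theta$. There is $\delta\in(0,1)$ such that, for all $\phi$ as above, $0\le r<t$ and $h>0$,
\[
\bP_\mu\big(H_\phi(r,t+h),\ Z_s(\phi)=0\text{ for some }s\in[t,t+h]\big)\le\Big(\frac{2h}{t-r}\Big)^\beta.
\]
\end{lemma}

\begin{proof}
Since $\theta/\beta>\kappa/2$, we can choose $p>\beta$ large and then $\delta$ small so that
\begin{equation}\label{e_choice}
K-\theta\ge\tfrac12(p+1)\kappa',\qquad\text{where }K=p\theta/\beta\text{ and }\kappa'=(1-\delta)^{-p-2}\Lambda([0,\delta]).
\end{equation}
Condition on $\bN$ having no point in $(r,t+h]\times(\delta,1]$. On $[r,t+h]$ the process is then a Fleming-Viot process for the restriction of $\Lambda$ to $[0,\delta]$. We may therefore assume that $\Lambda$ is carried by $[0,\delta]$.

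Use Lemma~\ref{lemma_mart} with $\psi=A\phi$ and
\[
f(s,y)=e_s^{\,p-\beta}(y+e_s)^{-p},\qquad e_s=K(t+2h-s).
\]
In the last term of \eqref{e_L}, the space argument of $\partial^2_yf$ is at least $(1-\delta)Y_s$. Also $\int(\phi-Y_s)^2dZ_s\le Z_s(\phi^2)\le Y_s$. So whenever $b_s\ge\theta$,
\[
\frac{\cL_sf}{f(s,Y_s)}\le-\frac{K(p-\beta)}{e_s}+\frac{p(K-\theta)}{Y_s+e_s}+\frac{p(p+1)\kappa'}2\,\frac{Y_s}{(Y_s+e_s)^2}.
\]
Now $K(p-\beta)=p(K-\theta)$. The first two terms therefore add up to
\[
-\frac{p(K-\theta)Y_s}{e_s(Y_s+e_s)}\le-\frac{p(K-\theta)Y_s}{(Y_s+e_s)^2},
\]
and \eqref{e_choice} gives $\cL_sf\le0$.

Thus $f(s,Y_s)$, stopped when $b_s$ first falls below $\theta$ after time $r$, is a nonnegative supermartingale on $[r,t+h]$. Its initial value is at most $(K(t-r))^{-\beta}$. On the event in the statement it reaches a value $e_s^{-\beta}\ge(2Kh)^{-\beta}$. The maximal inequality completes the proof.
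\end{proof}

\begin{proposition}\label{prop_upper}
\begin{enumerate}
\item[(a)] For each fixed $t>0$, $\ell(Z_t)=0$ almost surely.
\item[(b)] Almost surely, $\ell(Z_t)\le\kappa/2$ for every $t\in(0,\infty)\setminus\cR$.
\item[(c)] If $0<\theta\le\kappa/2$, then $\dim\{t>0:\ell(Z_t)>\theta\}\le1-2\theta/\kappa$ almost surely.
\end{enumerate}
\end{proposition}

Part (a) is the theorem of \cite{HZ}.

\begin{proof}
For each ball $B$ with rational centre and radius, fix $\phi_B\in C_c^\infty(B)$ with values in $[0,1]$ and equal to $1$ on the concentric ball of half the radius. Let $\Phi$ be the countable family of functions $1-\prod_{i\le n}(1-\phi_{B_i})$. The indicator of any nonempty open set is an increasing limit of members of $\Phi$ supported in that set. Off the support of $\phi$ we have $A\phi(x)=\int\phi(x+y)\nu(dy)$. It follows that $\ell$ is Borel, and that
\begin{equation}\label{e_witness}
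\ell(\mu)>\theta\ \Longrightarrow\ \mu(\phi)=0\text{ and }\mu(A\phi)>\theta\text{ for some }\phi\in\Phi.
\end{equation}

Fix $\theta,\beta>0$ with $\beta\kappa<2\theta$, and take $\delta$ from Lemma~\ref{lemma_hit}. Suppose that $t>0$, $t\notin\cJ$ and $\ell(Z_t)>\theta$, and take $\phi$ from \eqref{e_witness}. The function $s\mapsto Z_s(A\phi)$ is continuous at $t$, and the points of $\bN$ with $u>\delta$ are locally finite. Hence
\begin{equation}\label{e_local}
Z_t(\phi)=0\text{ and }H_\phi(r,r_2)\text{ occurs, for some }\phi\in\Phi\text{ and rationals }0<r<r_1<t<r_2.
\end{equation}
A fixed $t$ is almost surely not in $\cJ$. Letting $h\downarrow0$ in Lemma~\ref{lemma_hit} shows that \eqref{e_local} has probability zero for this $t$. As $\theta$ is arbitrary, (a) follows.

Next fix $\phi,r,r_1,r_2$, and divide $[r_1,r_2]$ into $n$ equal closed intervals. On $H_\phi(r,r_2)$, let $N_n$ count those which contain a zero of $Z_\cdot(\phi)$. Off that event, let $N_n=0$. Lemma~\ref{lemma_hit} gives $\E N_n\le Cn^{1-\beta}$.

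If $\theta\le\kappa/2$, then $\beta<1$, and $\liminf n^{\beta-1}N_n<\infty$ almost surely by Fatou's lemma. On $H_\phi(r,r_2)$, the zeros in $[r_1,r_2]$ thus have dimension at most $1-\beta$. Take the countable union in \eqref{e_local}, add the countable set $\cJ$, and let $\beta\uparrow2\theta/\kappa$. This proves (c).

If $\theta>\kappa/2$, we can take $\beta>1$. Then $\E N_n\to0$, so almost surely there are no such zeros. Letting $\theta\downarrow\kappa/2$ proves (b) for the times outside $\cJ$.

Finally, call $t$ regular if $\ell(Z_{t-})=0$ and $X_j(t-)\in S(Z_{t-})$ for all $j$. By (a) and Theorem~\ref{thm_DK}, each fixed $t>0$ is almost surely regular. The regular times form a predictable set for the filtration of the whole particle system. By the compensation formula for $\bN$, all times in $\cJ$ are almost surely regular. For $t\in\cJ\setminus\cR$, \eqref{e_jump} then gives $S(Z_t)=S(Z_{t-})$. This set is stable under addition of $S(\nu)$, so $\ell(Z_t)=0$.
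\end{proof}

\subsection{Lower bounds}
In this subsection $\kappa>0$. We first bound from below the zero set of the frequency of a class of types, using only an upper bound on its drift.

\begin{lemma}\label{lemma_zeros}
Let $\beta,\eta\in(0,1)$ and $K=(1-\eta)\kappa/2$. There is $c=c(\beta,K)>0$ with the following property. In Lemma~\ref{lemma_mart}, suppose that $\phi$ takes only the values $0$ and $1$, that $\psi\ge0$, and that $Y_0\le T$ for some $T>0$. Let $\tau=\inf\{s:Y_s>\eta\text{ or }b_s>\beta K\}$. Then
\[
\bP\big(\dim\{t\in[T,2T]:Y_t=0\}\ge1-\beta\big)\ge c-\bP(\tau<2T).
\]
\end{lemma}

\begin{proof}
Fix $n\ge1/T$ and $t\in[T,2T]$. For $s\le t$ let
\[
f(s,y)=\Big(\frac T{e_s}\Big)^\beta\exp\Big(-\frac y{Ke_s}\Big),\qquad e_s=t-s+\frac1n,\qquad\Gamma_s=\frac{\cL_sf}{f(s,Y_s)}.
\]
Since $f$ is convex in $y$, the last term of \eqref{e_L} is at least the contribution of $u=0$. Since $\phi^2=\phi$, we obtain for $s<\tau$
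\[
\Gamma_s\ge\frac\beta{e_s}-\frac{Y_s}{Ke_s^2}-\frac{b_s}{Ke_s}+\frac\kappa2\,\frac{Y_s(1-Y_s)}{K^2e_s^2}\ge0.
\]
Also $\Gamma$ is bounded before $\tau$. By Lemma~\ref{lemma_mart} and integration by parts,
\[
M^t_s=f(s\wedge\tau,Y_{s\wedge\tau})\exp\Big(-\int_0^{s\wedge\tau}\Gamma_r\,dr\Big),\qquad s\le t,
\]
is a bounded martingale. It satisfies
\[
0\le M_s^t\le\Big(\frac T{t-s}\Big)^\beta\quad(s<t),\qquad c_0:=\tfrac13e^{-1/K}\le M_0^t\le1.
\]
For $T\le t<t'\le2T$ it follows that
\begin{equation}\label{e_two}
\E\big(M_t^tM_{t'}^{t'}\big)=\E\big(M_t^tM_t^{t'}\big)\le\Big(\frac T{t'-t}\Big)^\beta.
\end{equation}

Define the random measure $m_n(dt)=T^{-1}M_t^t\,dt$ on $[T,2T]$. Its total mass $m_n(1)$ has mean at least $c_0$ and, by \eqref{e_two}, second moment at most $2/(1-\beta)$. The Paley-Zygmund inequality gives
\[
\bP\big(m_n(1)\ge c_0/2\big)\ge c_0^2(1-\beta)/8=:2c.
\]
Fix $\gamma\in(0,1-\beta)$. By \eqref{e_two}, the energy $I_\gamma(m_n)=\iint|t-t'|^{-\gamma}m_n(dt)m_n(dt')$ has mean bounded in $n$. So there is a finite $C$ such that each event $\{m_n(1)\ge c_0/2,\ I_\gamma(m_n)\le C\}$ has probability at least $c$. With probability at least $c$, infinitely many of them occur. The energy bound also bounds the mass. A subsequence of $(m_n)$ then converges weakly to a nonzero measure $m$, and $I_\gamma(m)\le C$ by lower semicontinuity.

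On $\{\tau\ge2T\}$ we have $M_t^t\le(nT)^\beta e^{-nY_t/K}$. Hence $m$ does not charge any open interval on which $Y$ is bounded away from zero. Such intervals cover all continuity points of $Y$ at which $Y>0$. The discontinuities are countable and $m$ has no atoms, so $m$ is carried by the zeros of $Y$. By the energy criterion \cite[Chapter 8]{Mat}, these have dimension at least $\gamma$. The constant $c$ does not depend on $\gamma$, and we let $\gamma\uparrow1-\beta$.
\end{proof}

We next attach to the mutation process an inherited mark, in such a way that unmarked particles stay near a prescribed set $F$.

\begin{lemma}\label{lemma_marking}
For every $\eps>0$ there is $C=C(\eps,A)<\infty$ such that the following holds for each nonempty Borel set $F\subseteq\R^d$. There are an open set $D$ with $F\subseteq D\subseteq F_\eps$ and a Markov process $\xi$, as in Section~\ref{s_lookdown}, on
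\[
E=(D\times\{0\})\cup(\R^d\times\{1\}),
\]
whose first coordinate is $W$. There are also functions $\psi\ge0$ and $U$ on $E$, and $\chi\in C_b^\infty(\R^d)$, with these properties.
\begin{enumerate}
\item[(a)] Lemma~\ref{lemma_mart} applies to $\phi(x,i)=i$ and $\psi$.
\item[(b)] $U$ is continuous, $U\ge1$, $U(x,1)=2$ for all $x$, and $U(x,0)=1$ for $x\in F$. Moreover $\E_zU(\xi_t)\le e^{Ct}U(z)$ for all $z\in E$ and $t\ge0$.
\item[(c)] $\psi(x,i)\le A\chi(x)+C(U(x,i)-1)$ on $E$, and $A\chi(x)\le\nu(F^c-x)$ for $x\in F$. The function $A\chi$ and its derivatives up to order two are bounded by $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants depend only on $\eps$ and $A$. Convolve the indicator of $F_{\eps/2}$ with a fixed smooth probability density supported in $B(0,\eps/2)$. This gives $\varrho:\R^d\to[0,1]$, equal to $1$ on $F$, whose derivatives are bounded independently of $F$. Let $D=\{\varrho>0\}$, which is contained in $F_\eps$, and let $w=\varrho^{-2}$ on $D$. Choose $C_1$ such that
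\[
2|A\varrho(x)|+3\nabla\varrho(x)\cdot Q\nabla\varrho(x)+48\int(\varrho(x+y)-\varrho(x))^2\nu(dy)\le C_1\quad\text{for all }x.
\]
For $x\in D$ put
\[
q_1(x)=\nu\{y:\varrho(x+y)<\varrho(x)/2\},\qquad q_2(x)=C_1(w(x)-1),\qquad q=q_1+q_2.
\]
Since $\varrho$ is Lipschitz and $\int(1\wedge|y|^2)\nu(dy)<\infty$, we have $q_1\le C_2w$.

Start $W$ at $x\in D$. Let $\zeta$ be the first time $t$ at which either $\varrho(W_t)<\varrho(W_{t-})/2$, or $\int_0^tq_2(W_s)ds$ reaches an independent exponential variable of mean one. Here $q_2=\infty$ off $D$. Set $\xi_t=(W_t,1_{\{t\ge\zeta\}})$. A particle started with mark $1$ keeps it. The lack of memory of the exponential law makes $\xi$ Markov.

Let $\tau_n=\inf\{t:\varrho(W_t)<1/n\}$, for $n>1/\varrho(x)$. Up to $\tau_n$, the time $\zeta$ has the bounded intensity $q(W_{t-})$, and $\varrho\geq1/(2n)$ as long as the particle is unmarked. We may thus apply It\^o's formula to $w(W_t)1_{\{t<\zeta\}}$ up to $\tau_n$. At an unmarked position $x$, with $r=\varrho(x)$ and $r_y=\varrho(x+y)$, its drift is
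\[
-\frac{2A\varrho(x)}{r^3}+\frac{3\nabla\varrho(x)\cdot Q\nabla\varrho(x)}{r^4}
+\int\Big(\frac{1_{\{r_y\ge r/2\}}}{r_y^2}-\frac1{r^2}+\frac{2(r_y-r)}{r^3}\Big)\nu(dy)-\frac{q_2(x)}{r^2}.
\]
The integrand is negative if $r_y<r/2$. Otherwise it is at most $48r^{-4}(r_y-r)^2$, by Taylor's formula. As $r\le1$, the drift is at most
\begin{equation}\label{e_drift}
C_1r^{-4}-C_1(r^{-2}-1)r^{-2}=C_1w(x).
\end{equation}
Optional stopping now gives $\bP_x(\tau_n\le t,\ \tau_n<\zeta)\le n^{-2}e^{C_1t}w(x)$. So $\varrho(W)$ is almost surely bounded away from zero on $[0,t]\cap[0,\zeta)$, and $\xi$ has c\`adl\`ag paths in $E$.

Letting $n\to\infty$ shows that $1_{\{t\ge\zeta\}}-\int_0^{t\wedge\zeta}q(W_s)ds$ is a martingale. In particular the integral has mean at most one, and $\xi$ has no fixed discontinuities. This proves (a), with $\psi(x,0)=q(x)$ and $\psi(x,1)=0$.

Define $U(x,0)=w(x)$ and $U(x,1)=2$. By \eqref{e_drift}, the drift of $U(\xi)$ before $\zeta$ is at most $C_1w+2q\le(3C_1+2C_2)w$. After $\zeta$ it is zero. Stopping at $\tau_n$ and using Fatou's lemma gives (b).

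Finally, let $\chi=g\circ\varrho$, where $g:[0,1]\to[0,1]$ is a fixed smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,1]$. The bounds on $A\chi$ and its derivatives follow from those on $\varrho$. If $\varrho(x)>3/4$, then $\chi$ vanishes near $x$, so
\[
q_1(x)\le\int\chi(x+y)\nu(dy)=A\chi(x)\le\nu(F^c-x).
\]
If $0<\varrho(x)\le3/4$, then $w(x)-1\ge\frac7{16}w(x)$, so both $q_1(x)$ and $|A\chi(x)|$ are at most a constant times $U(x,0)-1$. At marked points, $\psi=0$ and $U-1=1$. Together with $q_2=C_1(w-1)$, these three cases give (c).
\end{proof}

\begin{proposition}\label{prop_confine}
Let $0<\theta<\theta'<\kappa/2$ and $\eps>0$. There are $c>0$ and $T_0\in(0,1/2]$ with the following property. Suppose that $0<T\le T_0$, that $F_0\subseteq F$ are Borel sets, and that $\mu\in\cM_1$ satisfies
\begin{equation}\label{e_hyp}
\mu(F_0^c)\le T,\qquad\int_{F_0}\nu(F^c-x)\,\mu(dx)\le\theta.
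\end{equation}
Then
\[
\bP_\mu\Big(\dim\{t\in[T,2T]:S(Z_t)\subseteq\overline{F_\eps}\}\ge1-\frac{2\theta'}\kappa\Big)\ge c.
\]
\end{proposition}

\begin{proof}
Run the lookdown construction with the process $\xi$ of Lemma~\ref{lemma_marking}. Sample the initial positions from $\mu$, and mark those outside $F_0$. Call the resulting measure-valued process $\hat Z$. Its spatial marginal $Z$ has law $\bP_\mu$. Let $Y_s=\hat Z_s(\phi)$ be the marked mass, and $b_s=\hat Z_s(\psi)$. Then $Y_0\le T$, and $Y_t=0$ implies $S(Z_t)\subseteq\overline{F_\eps}$.

Set $\beta=2\theta'/\kappa$, and choose $\eta\in(0,1)$ with $(1-\eta)\theta'>\theta$. In the notation of Lemma~\ref{lemma_zeros}, $\beta K>\theta$. By that lemma, it suffices to show that $\bP(\tau<2T)\to0$ as $T\to0$, uniformly in $F_0$, $F$ and $\mu$.

Since $X_1$ is a copy of $\xi$, Lemma~\ref{lemma_marking}(b) and the Markov property show that $e^{-Cs}\hat Z_s(U)$ is a supermartingale. As $U\ge1$, the process
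\[
e^{-Cs}\hat Z_s(U)-e^{-2CT},\qquad0\le s\le2T,
\]
is a nonnegative supermartingale. Its initial value is at most $1+T-e^{-2CT}\le(1+2C)T$. It exceeds $\gamma e^{-2CT}$ whenever $\hat Z_s(U)>1+\gamma$. For $\gamma>0$, the maximal inequality gives
\begin{equation}\label{e_U}
\bP\Big(\sup_{s<2T}\hat Z_s(U)>1+\gamma\Big)\le(1+2C)e^{2CT}\,\frac T\gamma.
\end{equation}
Here the supremum may be taken over rational $s$, because $\hat Z$ is right-continuous and integration of $U$ is lower semicontinuous.

By \eqref{e_hyp} and Lemma~\ref{lemma_marking}(c), $\mu(A\chi)\le\theta+CT$. Apply \eqref{e_short} to $(A\chi+C)/(2C)$ and combine it with \eqref{e_U}. Outside an event of probability $O(T)$, where the constant depends only on $\gamma$, $\eps$, $A$ and $\sigma$, we have for all $s<2T$
\[
Y_s\le\hat Z_s(U)-1\le\gamma,\qquad b_s\le Z_s(A\chi)+C(\hat Z_s(U)-1)\le\theta+CT+(1+C)\gamma.
\]
Fix $\gamma\le\eta$ with $\theta+(1+C)\gamma<\beta K$. For small $T$, these bounds imply $\tau\ge2T$.
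\end{proof}

\subsection{Conclusion of the proofs}
For a closed set $F$, the set $\{t:S(Z_t)\subseteq F\}$ differs from its closure by at most countably many points, and its dimension is a random variable. Each application of Proposition~\ref{prop_confine} below involves only countably many sets $F$, so the events to which we apply the Markov property are measurable. We write $\bar\nu(r)=\nu(|y|>r)$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Part (a) is Proposition~\ref{prop_upper}(b) with $\kappa=0$.

For (b), fix $\theta'\in(0,\kappa/2)$, and take $c,T_0$ from Proposition~\ref{prop_confine} with $\theta=\theta'/2$ and $\eps=1$. Choose $R$ with $\bar\nu(R)\le\theta$. For any $\mu$ and any $T\le T_0$, \eqref{e_hyp} holds with $F_0=B(0,n)$ and $F=B(0,n+R)$ for a large integer $n$. So, whatever the initial state, the times of compact support in $[T,2T]$ have dimension at least $1-2\theta'/\kappa$ with probability at least $c$.

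A given open interval contains $m$ disjoint intervals of length $2T$ once $T$ is small. By the Markov property, the dimension in that interval is below $1-2\theta'/\kappa$ with probability at most $(1-c)^m$. Let $m\to\infty$ and then $\theta'\downarrow0$, and consider all rational intervals. This proves (b).

The last assertion follows, since $\cR$ is almost surely nonempty when $\Lambda(\{1\})>0$, and propagation fails on $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_spectrum}]
The upper bounds follow from Proposition~\ref{prop_upper} and $\ell\le\nu(\R^d)$. The lower bound in (a) is trivial if $\kappa=0$, and otherwise follows from (b), since $\cR$ is countable. By monotonicity in $\theta$, it is enough to prove (b) for each rational $\theta$. We therefore fix
\[
0\le\theta<\theta_1<\theta_2<\theta'<\theta_*,
\]
and show that the smaller set in (b) almost surely has dimension at least $1-2\theta'/\kappa$.

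We divide the population between two distant sites, using their relative masses to tune the escape rate. Choose $r>0$ with $\bar\nu(r)>\theta_1$ and $\nu(|y|=r)=0$. Let $p=\theta_1/\bar\nu(r)\in(0,1)$. Choose $\eps<\min\{r,p/2\}$ small, then $R>\eps$ large, and then $L$ large, so that
\begin{align}
(p+\eps)\,\bar\nu(r-\eps)+\bar\nu(R-\eps)&\le\theta_2,\label{e_tune1}\\
(p-2\eps)\,\nu\big(r+3\eps<|y|<L-R-3\eps\big)&>\theta.\label{e_tune2}
\end{align}
Take $c,T_0$ from Proposition~\ref{prop_confine} for $\theta_2,\theta',\eps$. Let $T\le\min\{T_0,\eps\}$ and $\eta=T/2$. Suppose that $\mu$ is $(p,\eta,L)$-split with centres $x_1,x_2$, and set
\[
F_0=B(x_1,\eta)\cup B(x_2,\eta),\qquad F=\overline{B(x_1,r)}\cup\overline{B(x_2,R)}.
\]
The two balls in $F_0$ are disjoint, so $\mu(F_0^c)\le T$ and $\mu(B(x_1,\eta))\le p+\eps$. By \eqref{e_tune1}, \eqref{e_hyp} holds with $\theta_2$.

Apply \eqref{e_short} to a translate of a fixed smooth function lying between the indicators of $B(0,\eps)$ and $B(0,2\eps)$. This allows us to fix $T$, independently of $\mu$, so that with probability at least $1-c/2$,
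\begin{equation}\label{e_clump}
Z_t(B(x_1,2\eps))\ge p-2\eps\quad\text{for all }t\le2T.
\end{equation}
If $x\in B(x_1,2\eps)$ and $r+3\eps<|y|<L-R-3\eps$, then $x+y\notin\overline{F_\eps}$. So on the event \eqref{e_clump}, every $t\le2T$ with $S(Z_t)\subseteq\overline{F_\eps}$ satisfies $\ell(Z_t)>\theta$, by \eqref{e_tune2}. By Proposition~\ref{prop_confine}, with probability at least $c/2$ the times in $[T,2T]$ with compact support and $\ell(Z_t)>\theta$ have dimension at least $1-2\theta'/\kappa$.

Now combine this with Lemma~\ref{lemma_split} and the Markov property. From any initial state, the same dimension bound holds within $[0,3]$ with probability bounded below by a positive constant. Repeating on the intervals $[3n,3n+3]$ shows that it holds almost surely on $(0,\infty)$. Finally, let $\theta'\downarrow\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_shape}]
Suppose that $S(Z_t)$ is a compact subset of a translate $G'$ of $G$. Then
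\begin{equation}\label{e_shape}
\ell(Z_t)\ge\vartheta(G)+(\nu*Z_t)\big(G'\setminus S(Z_t)\big).
\end{equation}
With Proposition~\ref{prop_upper}, this gives the upper bound in (a) and the first case of (b).

If $0\in S(\nu)$, choose a nonzero $y\in S(\nu)$ so small that $S(Z_t)+y\subseteq G'$. Let $x$ maximize $x\cdot y$ over $S(Z_t)$. Then $x+y$ belongs both to $S(\nu*Z_t)$ and to the open set $G'\setminus S(Z_t)$. The last term of \eqref{e_shape} is therefore positive, which proves the second case of (b).

For the lower bound, let $\vartheta(G)<\theta<\theta'<\kappa/2$. After translating $G$, we may assume that $0\in G$ and $\nu(G^c)<\theta$. Exhaust $G$ by compact neighbourhoods of $0$, whose complements have finite $\nu$-measure. One of them, $\Sigma$, satisfies $\nu(\Sigma^c)<\theta$. Choose $\eps>0$ with $\overline{\Sigma_{2\eps}}\subseteq G$, take $T_0$ from Proposition~\ref{prop_confine}, and let $T=\min\{T_0,\eps\}$.

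If $\mu$ is $(1,T,1)$-split, then \eqref{e_hyp} holds with $F_0=B(x_1,T)$ and $F=x_1+\Sigma_\eps$, because $x+\Sigma\subseteq F$ for every $x\in F_0$. Moreover, $\overline{F_\eps}$ is a compact subset of $x_1+G$. Proposition~\ref{prop_confine}, Lemma~\ref{lemma_split} and repetition, as in the previous proof, give $\dim\cT_G\ge1-2\theta'/\kappa$ almost surely. Let $\theta'\downarrow\vartheta(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_stable}]
The density of $\nu$ is a multiple of $|y|^{-d-\alpha}$. Since it is radially decreasing, the centred ball minimizes $\nu(F^c)$ among sets $F$ of a given volume. Hence
\[
\vartheta(B(0,R))=\bar\nu(R)=\frac\kappa2\Big(\frac{R_*}R\Big)^\alpha.
\]
The first assertion follows from Theorem~\ref{thm_shape} for each $R$, and then for all $R$ at once by monotonicity. It shows that the infimum of the volume is at most that of $B(0,R_*)$. Conversely, if $S(Z_t)$ had smaller volume than $B(0,R_*)$, the same minimizing property would give $\ell(Z_t)>\bar\nu(R_*)=\kappa/2$. This contradicts Theorem~\ref{thm_spectrum}(a).
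\end{proof}

\end{document}
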